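\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\Hb}{\overline H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the stability criteria for inviscid roll waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the high-frequency, co-periodic and subharmonic criteria of Johnson, Noble, Rodrigues, Yang and Zumbrun for roll waves of the inviscid Saint Venant equations. A change of unknown turns the eigenvalue system into a scalar equation in which the spectral parameter and the sonic singularity occupy a single term. One Neumann series then controls all frequencies. The resulting formulas show that the high-frequency index is always less than one and that the co-periodic index never vanishes, two facts previously observed numerically. We also correct a sign in the printed statement of the instability criterion.
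\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the spectrum of roll waves of the inviscid Saint Venant system
\begin{equation}\label{sv}
\begin{aligned}
\partial_th+\partial_xq&=0,\\
\partial_tq+\partial_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)&=h-\frac{|q|\,q}{h^2},
\end{aligned}
\end{equation}
where $h$ is the depth of a fluid layer running down an incline, $q$ its discharge, and $F>2$ the Froude number. Roll waves are periodic traveling waves with one shock in each period. They were constructed by Dressler \cite{D}. Between two shocks the profile crosses a \emph{sonic point}, where the linearized equations are singular.

The exact eigenvalue problem was studied by Noble \cite{N}, who obtained high-frequency stability for waves of large period. Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{JNRYZ} encoded it in a periodic Evans--Lopatinsky determinant and computed a full stability diagram. Their two main analytical results are a high-frequency criterion in terms of an index $\bI$, and a parity count of real unstable eigenvalues \cite[Theorems 1.13 and 1.15]{JNRYZ}. The proof combines a solvability theory for singular systems, an expansion of the determinant along the family of waves, and two successive diagonalizations followed by a contraction argument. Rodrigues and Zumbrun \cite{RZ} later derived damping estimates from the condition $\bI<1$. They recall the same diagonalization and note that this condition had been checked only numerically.

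Our aim is to prove both theorems by a shorter route, which also determines the position of $\bI$ relative to $1$ and the sign of the co-periodic index.

\subsection{The Evans--Lopatinsky determinant}
Let $W=(H,Q)^T$ be a roll wave of speed $c$ and period $X$. In the co-moving frame, let $[x_-,x_+]$ be the cell between two consecutive shocks, with the sonic point at $x=0$. For a function $f$ on the cell, write
\[
f_\pm=f(x_\pm),\qquad \{f\}=f_+-f_-,\qquad \{f\}_\xi=f_+-e^{i\xi X}f_-,
\]
and let $\overline f$ be its mean. System \eqref{sv} is invariant under $(x,t,h,q)\mapsto(k^2x,kt,k^2h,k^3q)$, $k>0$. This rescales all spectral quantities by positive factors, so we assume $H(0)=1$.

Put $U=Q/H$ and $r=H-U^2$. The interior eigenvalue equation for $V=(h,q)^T$ is
\begin{equation}\label{eval}
\lambda V+(AV)'=EV,\qquad
A=\begin{pmatrix}-c&1\\ \frac H{F^2}-U^2&2U-c\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\1+\frac{2U^2}H&-\frac{2U}H\end{pmatrix}.
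\end{equation}

\begin{definition}[\cite{JNRYZ}]\label{def}
Let $V(\cdot;\lambda)$ be a nonzero solution of \eqref{eval}, analytic on the cell and analytic in $\lambda$. The \emph{Evans--Lopatinsky determinant} is
\[
\Delta(\lambda,\xi)=\det\big(\{\lambda W-(0,r)^T\},\ \{AV\}_\xi\big),\qquad \xi\in[-\pi/X,\pi/X].
\]
Its roots $\lambda$ are the \emph{Floquet eigenvalues} of $W$. Those with $\Re\lambda>0$ form the \emph{unstable spectrum}, and $W$ is \emph{spectrally unstable} if there is one.
\end{definition}

We construct $V$ for $\Re\lambda>-(F-2)/2$ in Section~\ref{s:scalar}. It is unique up to a nonvanishing analytic factor $n(\lambda)$, and we normalize it as in \cite[\S4.3]{JNRYZ}.

\subsection{Main results}
At low frequencies everything is expressed through the chord of $r$, that is, the affine function
\[
L(y)=r_-+\kappa\,(y-H_-),\qquad \kappa=\{r\}/\{H\},
\]
and the height $H_*=3/(F+1)$.

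\begin{proposition}\label{p:lf}
We have $\Delta=\lambda\hat\Delta$ with $\hat\Delta$ analytic and, as $\lambda\to0$, uniformly in $\xi$,
\begin{equation}\label{lfexp}
\hat\Delta(\lambda,\xi)=\alpha_0\lambda+\frac{e^{i\xi X}-1}{iX}\,\alpha_1+O\big(|\lambda|(|\lambda|+|\xi|)\big),
\end{equation}
where
\begin{equation}\label{alphas}
\alpha_0=\frac2c\,X\{H\}\,L(2\Hb),\qquad \alpha_1=-iX\{H\}\,L(H_*).
\end{equation}
Moreover, $\alpha_0>0$ for every roll wave.
\end{proposition}

Following \cite{JNRYZ}, we set
\begin{equation}\label{alpha}
\alpha=\frac{\alpha_1}{i\alpha_0}=-\frac c2\,\frac{L(H_*)}{L(2\Hb)}.
\end{equation}

\begin{theorem}[High-frequency criteria]\label{t:hf}
Let $W$ be a roll wave, and let $\bI$ be its index, defined in \eqref{index} and computed in \eqref{logI}.
\begin{enumerate}
\item[(i)] Real parts are bounded on the unstable spectrum.
\item[(ii)] If $\bI<1$, the unstable spectrum is bounded. If $\bI>1$, it contains an unbounded curve asymptotic to a line $\Re\lambda=\eta$ with $\eta>0$.
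\item[(iii)] In fact, $\bI<1$ always.
\end{enumerate}
\end{theorem}

\begin{theorem}[Co-periodic and subharmonic criteria]\label{t:lf}
Let $W$ be a roll wave, and count roots with multiplicity.
\begin{enumerate}
\item[(i)] The parity of the number of positive real roots of $\Delta(\cdot,0)$ is given by the sign of $\alpha_0$. Since $\alpha_0>0$, this number is even.
\item[(ii)] The coefficient $\alpha_1$ is purely imaginary. The number of positive real roots of $\Delta(\cdot,\pi/X)$ is odd if $\alpha_1/i>0$ and even if $\alpha_1/i<0$.
\item[(iii)] If $\alpha>0$, that is, if $L(H_*)<0$, then $W$ is spectrally unstable.
\end{enumerate}
\end{theorem}

Any other normalization keeping $\Delta(\cdot,0)$ and $\Delta(\cdot,\pi/X)$ real on the real axis has $n(\lambda)$ real and of one sign on $[0,\infty)$. It multiplies $\alpha_0$ and $\alpha_1$ by $n(0)$, and changes neither $\alpha$ nor the roots. Thus all such normalizations are covered. Theorem~\ref{t:hf}(iii) and the inequality $\alpha_0>0$ appear to be new.

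\begin{remark}[A sign correction]
In the arXiv version of \cite{JNRYZ}, Theorem 1.15(iii) is printed with $\alpha<0$. This is a sign slip, and we do not claim that version. Indeed $\alpha=-X\hat\Delta(0,\pi/X)/(2\alpha_0)$, as stated in \cite[Corollary 1.5]{JNRYZ}. The argument of \cite[\S6.2]{JNRYZ} gives instability when $\hat\Delta(0,\pi/X)$ and $\alpha_0$ have opposite signs, which means $\alpha>0$. If the printed version held as well, every wave with $\alpha\ne0$ would be unstable, contrary to the stable region computed in the same paper.
\end{remark}

\subsection{Discussion and open problems}
The proof rests on the scalar equation \eqref{normal}. Its only singular term is also its only term containing $\lambda$, and for $\Re\lambda\ge0$ this term damps as one moves away from the sonic point. A single Neumann series therefore gives existence, analyticity and a bound uniform in $\lambda$. No diagonalization or expansion along the family of waves is needed.

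Several ingredients are borrowed. Sukhtayev, Yang and Zumbrun \cite{SYZ} reduced \eqref{eval} to a second-order equation for $q-ch$ in their study of hydraulic shocks, where the smooth part of the profile has no sonic point. Our exponential substitution is of Liouville--Green type, with the usual Volterra equation for the error \cite{O}. That its remainder vanishes at the sonic point has a counterpart in \cite[\S6.1]{JNRYZ}. The concluding uses of the intermediate value theorem and of Rouch\'e's theorem are as in \cite{JNRYZ}, and our formula for $\alpha_1$ is a rewriting of theirs. No lemma of these papers is used.

Unlike the method of \cite{JNRYZ}, ours exploits the $2\times2$ structure. We work with Definition~\ref{def} and do not revisit its relation to the resolvent \cite[\S4]{JNRYZ}. By \eqref{det} and \eqref{ratio} below, spectral stability is equivalent to $|b_+|>|b_-|$ on $\Re\lambda>0$. It would be interesting to prove this inequality at intermediate frequencies.

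\section{Roll wave profiles}

We recall Dressler's family \cite{D}. With $H(0)=1$, one has $c=1+1/F$, $Q=cH-1/F$, and
\begin{equation}\label{ode}
H'=\frac{F^2H^2-(1+2F)H+1}{H^2+H+1},\qquad \frac{1+2F+\sqrt{1+4F}}{2F^2}<H_-<1<H_+.
\end{equation}
Thus $H$ is analytic on the closed cell, $H'>0$, and $H>1/F$. Introduce the following functions of $H$:
\[
s=\frac{\sqrt H}F,\qquad v=\frac1{FH}=c-U,\qquad \sigma=s+v,\qquad a=s^2-v^2,\qquad P=\frac{H^2}{2F^2}+\frac1{F^2H}.
\]
Here $s$ is the sound speed and $v$ the speed of the wave relative to the fluid. The momentum equation and the Rankine--Hugoniot condition read
\begin{equation}\label{profile}
P'=aH'=r,\qquad \{P\}=0.
\end{equation}
Both $a$ and $r$ have the sign of $x$, so $\kappa>0$. Also $0<v<1$, so $U>0$.

The derivative of $r=H-(c-v)^2$ with respect to $H$ is $r_H=1-2Uv/H$. Differentiating $aH'=r$ gives $a'-r_H=-aH''/H'$, and hence, for any function $f$,
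\begin{equation}\label{key}
(af)'-r_Hf=aH'\,(f/H')'.
\end{equation}
At the sonic point,
\begin{equation}\label{sonic}
U=1,\qquad s=v=\frac1F,\qquad H'=\frac{F(F-2)}3,\qquad a'=r_H=\frac{F-2}F.
\end{equation}

\section{Scalar form of the spectral problem}\label{s:scalar}

\subsection{Reduction of the determinant}
Set
\begin{equation}\label{potential}
h=u',\qquad q=cu'-\lambda u,\qquad m=au'+2\lambda vu.
\end{equation}
For $\lambda\neq0$, every solution of \eqref{eval} has this form, with $u=(ch-q)/\lambda$. We compute $AV=(-\lambda u,\ m-c\lambda u)^T$. So the first row of \eqref{eval} holds identically, and the second becomes
\begin{equation}\label{scalar}
m'=r_Hu'+\lambda\Big(\lambda+\frac{2U}H\Big)u.
\end{equation}
In the determinant, subtract $c$ times the first row from the second. As $\{Q\}=c\{H\}$, this gives
\begin{equation}\label{det}
\Delta=\det\begin{pmatrix}\lambda\{H\}&-\lambda\{u\}_\xi\\-\{r\}&\{m\}_\xi\end{pmatrix}
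=\lambda\{H\}\big(b_+-e^{i\xi X}b_-\big),\qquad b:=m-\kappa u.
\end{equation}

\subsection{Normal form at the sonic point}
Write
\begin{equation}\label{subst}
u=(1-H_*)\,e^Sw,\qquad S(x)=\int_0^x\Big(\frac\lambda\sigma+\gamma\Big),\qquad
\gamma=\frac1{2s}\Big(\frac{1+2Us/H}\sigma-\sigma'\Big),
\end{equation}
where $1-H_*=(F-2)/(F+1)>0$. Since $a/\sigma=s-v$, we have
\begin{equation}\label{m}
m=(1-H_*)\,e^S\big(aw'+(\lambda\sigma+a\gamma)w\big).
\end{equation}
Insert this in \eqref{scalar}. The terms in $\lambda^2$ cancel, and what remains is
\[
aw''+(2s\lambda+2a\gamma+a'-r_H)w'
+\lambda\Big(2s\gamma+\sigma'-\frac{r_H}\sigma-\frac{2U}H\Big)w
+\big(a\gamma'+a\gamma^2+(a'-r_H)\gamma\big)w=0.
\]
The coefficient of $\lambda w$ vanishes by the choice of $\gamma$, and $a'-r_H=-aH''/H'$. Dividing by $a$, we obtain
\begin{equation}\label{normal}
w''+\Big(\lambda\,\frac{2s}a+p_1\Big)w'+p_0w=0,
\end{equation}
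where $p_1=2\gamma-H''/H'$ and $p_0=\gamma'+\gamma^2-\gamma H''/H'$. \emph{These two coefficients are analytic on the whole cell and independent of $\lambda$.}

From now on, fix any $\theta\in(0,(F-2)/2)$ and let $\Lambda=\{\Re\lambda>-\theta\}$. The following lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:w}
For $\lambda\in\Lambda$, equation \eqref{normal} has a solution $w$, analytic on $[x_-,x_+]$, with $w(0)=1$ and $w'(0)=0$. The map $\lambda\mapsto w\in C^1([x_-,x_+])$ is holomorphic and bounded on $\Lambda$, and $w$ is real for real $\lambda$. For $\lambda\ne0$, every analytic solution is a multiple of $w$.
\end{lemma}

We define $u$ and $V$ from this $w$. By \eqref{sonic}, $\sigma'(0)=-(F-2)/6$ and $\gamma(0)=F(F+1)/3$. Therefore
\begin{equation}\label{data}
u(0)=\frac{F-2}{F+1},\qquad u'(0)=\frac{F(F-2)}{2(F+1)}\Big(\lambda+\frac23(F+1)\Big).
\end{equation}
In particular $V(0)\ne0$, and its value is the one prescribed in \cite[\S4.3]{JNRYZ}. By \eqref{det}, $\hat\Delta=\{H\}(b_+-e^{i\xi X}b_-)$ is analytic.

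\section{Low-frequency analysis}

This section proves Proposition~\ref{p:lf}.

\subsection{Expansion at the origin}
At $\lambda=0$, equations \eqref{scalar} and \eqref{key} show that $u'/H'$ is constant. Then \eqref{sonic} and \eqref{data} give $u=H-H_*$. Hence $b=r-\kappa(H-H_*)$, and since $r_\pm=L(H_\pm)$,
\begin{equation}\label{b0}
b_+=b_-=L(H_*)\qquad\text{at }\lambda=0.
\end{equation}

Let a dot denote $\partial_\lambda$ at $\lambda=0$. We have $v(H-H_*)=1/F-H_*v$ and $c(H-H_*)/H=c-3v$. So differentiating \eqref{scalar} in $\lambda$ yields
\begin{equation}\label{udot}
(a\dot u')'-r_H\dot u'=\frac2c\,U(c-3v)+2H_*v'.
\end{equation}
Scale invariance suggests the particular solution $f=\frac2c(xH'-H)$, which corresponds to the derivative of the profile with respect to the sonic height used in \cite[\S5.1]{JNRYZ}. To check it, note that $aH=2P-cH_*v$. Thus, by \eqref{profile},
\[
af=\frac2c(xr-2P)+2H_*v,\qquad (af)'-r_Hf=\frac2c(Hr_H-r)+2H_*v',
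\]
and $Hr_H-r=U^2-2Uv=U(c-3v)$, as required.

By \eqref{key} and continuity at $x=0$, the difference $\dot u'-f$ is a constant multiple $C_1H'$ of $H'$. Hence $\dot u=\frac2c\big(xH-2\int_0^xH\big)+C_1H+C_2$, and
\[
\dot b=a\dot u'+2v(H-H_*)-\kappa\dot u
=\Big(\frac{2x}c+C_1\Big)(r-\kappa H)+\frac4c\Big(\kappa\int_0^xH-P\Big)+\text{constant}.
\]
At both ends of the cell $r-\kappa H=L(0)$, and $\{P\}=0$. Therefore
\begin{equation}\label{b1}
\dot b_+-\dot b_-=\frac2c\,X\big(L(0)+2\kappa\Hb\big)=\frac2c\,X\,L(2\Hb).
\end{equation}
Since $\hat\Delta=\{H\}\big(b_+-b_-+(1-e^{i\xi X})b_-\big)$, formulas \eqref{b0} and \eqref{b1} give \eqref{lfexp} and \eqref{alphas}.

\subsection{Sign of the co-periodic index}
Subtracting $r=H-c^2+2c/(FH)-1/(FH)^2$ from its chord, we find
\[
L(H)-r=\frac{(H-H_-)(H_+-H)}{F\,H_-HH_+}\,(2c-v_--v-v_+).
\]
This is nonnegative on the cell, because $v_-<1$, $v<1$ and $v_+<1/F$, while $2c=2+2/F$. Averaging and using \eqref{profile}, we get $L(\Hb)\ge\overline r=\{P\}/X=0$. So $L(2\Hb)\ge\kappa\Hb>0$ and $\alpha_0>0$. This completes the proof of Proposition~\ref{p:lf}.

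\section{High-frequency analysis}

\subsection{Expansion at infinity}
Multiply \eqref{normal} by the analytic function $\tau=a/(2s)$ and integrate by parts:
\[
\lambda\big(w(x)-1\big)=-\tau(x)w'(x)+\int_0^x\big((\tau'-\tau p_1)w'-\tau p_0w\big).
\]
The right side is bounded by Lemma~\ref{l:w}. Thus $w=1+O(|\lambda|^{-1})$ and $w'=O(1)$. By \eqref{m}, as $|\lambda|\to\infty$ in $\Lambda$,
\begin{equation}\label{bas}
b_\pm=(1-H_*)\,\lambda\,\sigma_\pm\,e^{S_\pm}\big(1+O(|\lambda|^{-1})\big).
\end{equation}
Define
\begin{equation}\label{index}
T=\int_{x_-}^{x_+}\frac{dx}\sigma,\qquad
\bI=\frac{\sigma_-}{\sigma_+}\exp\Big(-\int_{x_-}^{x_+}\gamma\,dx\Big),\qquad
\eta=\frac{\log\bI}T.
\end{equation}
Then
\begin{equation}\label{ratio}
b_-/b_+=\bI\,e^{-\lambda T}\big(1+O(|\lambda|^{-1})\big).
\end{equation}
The index of \cite[\S6.3]{JNRYZ} is the constant in the same asymptotic relation, so it coincides with $\bI$.

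\subsection{Parity of the real eigenvalues}
\begin{proof}[Proof of Theorem~\ref{t:lf}]
The functions $\hat\Delta(\cdot,0)=\{H\}(b_+-b_-)$ and $\hat\Delta(\cdot,\pi/X)=\{H\}(b_++b_-)$ are real and analytic on $[0,\infty)$. By \eqref{bas} and \eqref{ratio}, both are positive for large $\lambda$. So each has finitely many positive roots, and their number is odd exactly when the function is negative just to the right of $0$. By Proposition~\ref{p:lf},
\[
\hat\Delta(\lambda,0)=\alpha_0\lambda+O(\lambda^2),\qquad \hat\Delta(0,\pi/X)=-\frac2X\,\frac{\alpha_1}i.
\]
Together with \eqref{alphas}, this proves (i) and (ii). If $\alpha>0$, then $\alpha_1/i=\alpha\alpha_0>0$, so $\Delta(\cdot,\pi/X)$ has a positive root.
\end{proof}

\begin{remark}
If $H_-\ge3/(F+1)$, then $L(H_*)\le r_-<0$. Every such wave is therefore unstable.
\end{remark}

\subsection{The high-frequency index}
\begin{proof}[Proof of Theorem~\ref{t:hf}]
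For large $\lambda\in\Lambda$, relation \eqref{ratio} can be written $b_+/b_-=e^{T(\lambda-\eta-\varepsilon(\lambda))}$, with $\varepsilon$ holomorphic and $O(|\lambda|^{-1})$. By \eqref{det}, such a $\lambda$ is a root of $\Delta(\cdot,\xi)$ if and only if
\begin{equation}\label{roots}
\lambda=\eta+i\omega+\varepsilon(\lambda)\qquad\text{for some real $\omega$ with }\omega T\in\xi X+2\pi\Z.
\end{equation}
So all large roots in $\Lambda$ satisfy $\Re\lambda=\eta+O(|\lambda|^{-1})$, uniformly in $\xi$. This proves (i). It also shows that the unstable spectrum is bounded when $\eta<0$, that is, when $\bI<1$.

Suppose next that $\eta>-\theta$, as is the case if $\bI>1$, and fix $0<\delta<\eta+\theta$. For large $|\omega|$, Rouch\'e's theorem shows that the equation in \eqref{roots} has exactly one root $\lambda(\omega)$ in the disc $|\lambda-\eta-i\omega|<\delta$, and that it is simple. It is analytic in $\omega$ by the implicit function theorem, and $\lambda(\omega)=\eta+i\omega+O(|\omega|^{-1})$. The large Floquet eigenvalues in $\Lambda$ thus form two curves asymptotic to $\Re\lambda=\eta$. This proves (ii).

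Finally, $-\log\bI=\int(\gamma+\sigma'/\sigma)\,dx$, and by \eqref{subst},
\[
2s\sigma\,(\gamma+\sigma'/\sigma)=1+2Us/H+(s-v)\sigma'.
\]
Since $\sigma'=(s-2v)H'/(2H)$ and $(s-v)H'=r/\sigma$, we get
\begin{equation}\label{logI}
-\log\bI=\int_{x_-}^{x_+}\Big(1+\frac{2Us}H+\frac rH\cdot\frac{s-2v}{2\sigma}\Big)\frac{dx}{2s\sigma}.
\end{equation}
By \eqref{ode}, this is the integral of a rational function of $\sqrt H$, so $\bI$ is explicitly calculable. Consider the last term in the parentheses. Where $H\le1$, we have $r\le0$ and $s\le v$, so it is nonnegative. Where $H\ge1$, we have $0\le r/H<1$ and $s\ge v$, so it is at least $-1/4$. The integrand is therefore positive, which proves (iii).
\end{proof}

\appendix
\section{Solvability through the sonic point}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:w}]
By \eqref{sonic}, $2s/a=\nu/x+g(x)$ with $g$ analytic on the cell and $\nu=2/(F-2)$. Note that $\nu\theta<1$. For $0<t\le1$, set
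\begin{equation}\label{K}
K(x,t)=\exp\Big(-\lambda\int_{tx}^x\frac{2s}a\Big)=t^{\nu\lambda}\exp\Big(-\lambda\int_{tx}^xg\Big),
\end{equation}
where the second expression also covers $x=0$. As $a$ has the sign of $x$, the first integral lies between $0$ and $\nu\log(1/t)+C$. Hence $|K|\le Ct^{-\nu\theta}$, with $C$ independent of $\lambda\in\Lambda$.

We solve for $Z=(w,z)$ the equation $Z=(1,0)+\mathcal KZ$, where
\[
\mathcal KZ(x)=x\int_0^1\Big(z(tx),\ -K(x,t)\,(p_1z+p_0w)(tx)\Big)\,dt.
\]
If $|Z(x)|\le M|x|^j$, then $|\mathcal KZ(x)|\le CM|x|^{j+1}/(j+1-\nu\theta)$. By induction,
\[
|\mathcal K^j(1,0)(x)|\le\frac{(C|x|)^j}{(1-\nu\theta)\cdots(j-\nu\theta)}.
\]
So $Z=\sum_{j\ge0}\mathcal K^j(1,0)$ converges uniformly on $[x_-,x_+]\times\Lambda$. Like each of its terms, the sum is bounded, continuous in $x$, holomorphic in $\lambda$, and real for real $\lambda$. Also $Z(0)=(1,0)$.

Substituting $y=tx$ and differentiating shows that $z=w'$ and that $w$ solves \eqref{normal} for $x\ne0$. In particular, $w$ is analytic there. For fixed $\lambda$, the second expression in \eqref{K} gives the same estimates for $x$ in a small complex disc about $0$, now with $C$ depending on $\lambda$. Each term of the series is holomorphic in that disc, so $w$ is analytic at $0$ as well.

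For uniqueness, suppose that an analytic solution vanishes at $0$ to finite order $j\ge1$. The lowest-order term of \eqref{normal} gives $j(j-1+\nu\lambda)=0$, which is impossible when $\lambda\ne0$ and $\Re(\nu\lambda)>-1$. An analytic solution is therefore determined by its value at $0$.
\end{proof}

\end{document}
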